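# Intermittency and critical diffusion constants for the parabolic Anderson model with finitely many moving catalysts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $\partial u/\partial t=\kappa\Delta u+\xi u$ on $\mathbb Z^d$, where the catalyst $\xi$ consists of $n$ independent simple random walks of step rate $2d\rho>0$. Castell, Gün and Maillard conjectured that $u$ is fully intermittent whenever its second moment grows exponentially, and that in high dimension the critical diffusion constants $\kappa_p$ of the successive moments are distinct. We prove both conjectures, the second in every dimension $d\ge3$. They follow from statements about all real moments $p\ge 1$. We also find the exact asymptotics of $\kappa_p$ as $p\to\infty$.

A related argument settles the corresponding question for white noise. The moment thresholds are distinct for simple random walk in $d\ge3$, as claimed by Carmona and Molchanov. They need not be distinct for a general symmetric transient walk, contrary to a conjecture of Greven and den Hollander.

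## 1 Introduction

### 1.1 Model

Let $Y=(Y^1,\dots,Y^n)$ be $n$ independent simple random walks on $\mathbb Z^d$, each of step rate $2d\rho$. We write $\mathbb P_y,\mathbb E_y$ for their law and expectation when $Y_0=y$, and drop the index when all of them start at the origin. Put $\xi(x,t)=\sum_k\delta_x(Y^k_t)$ and consider

$$\partial_tu=\kappa\Delta u+\gamma\,\xi u,\qquad u(\cdot,0)=1 .$$

Here $\Delta f(x)=\sum_{x'\sim x}[f(x')-f(x)]$, $\kappa\ge0$ is the diffusion constant, and $\gamma\ge0$ is a coupling constant. If $X$ is a simple random walk of step rate $2d\kappa$, with expectation $\mathrm E_x$, then

$$u(x,t)=\mathrm E_x\exp\Big(\gamma\int_0^t\xi(X_s,t-s)\,ds\Big).$$

Throughout, $\|\cdot\|$ denotes $\ell^2$ norms and the associated operator norms, and $\|\nabla f\|^2=\langle f,-\Delta f\rangle$. We let $G$ be the Green function of $-\Delta$ and put $G_0=G(0)$, which is finite exactly when $d\ge3$. Finally,

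$$\mu(\kappa)=\sup\mathrm{Sp}(\kappa\Delta+\delta_0).$$

This function is continuous, vanishes for $\kappa\ge G_0$, and decreases strictly from $1$ to $0$ on $[0,G_0)$.

### 1.2 Lyapunov exponents and intermittency

For real $p\ge1$, the annealed Lyapunov exponent is

$$\lambda_p^{(n)}(\kappa,\rho,\gamma)=\lim_{t\to\infty}\frac1t\log\|u(0,t)\|_{L^p}.$$

We omit arguments that are clear from the context, and $\lambda_p(\kappa,\rho)$ refers to $\gamma=1$. Rescaling time gives $\lambda_p(\kappa,\rho,\gamma)=\gamma\lambda_p(\kappa/\gamma,\rho/\gamma)$. For an integer $p\ge2$, the system is *$p$-intermittent* if $\lambda_p>\lambda_{p-1}$. It is *fully intermittent* if this holds for all such $p$.

We use the following facts from [8, Sections 1–4], valid for $p\in\mathbb N$.

**(F1)** On $\ell^2(\mathbb Z^{dp}\times\mathbb Z^{dn})$,
$$p\lambda_p=\sup\mathrm{Sp}(\kappa\Delta_x+\rho\Delta_y+\gamma I_p),\qquad I_p(x,y)=\sum_{j,k}\delta_0(x_j-y_k).$$
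In particular, $\lambda_p(\kappa,\rho)$ is continuous, convex and non-increasing in $\kappa$ and $\rho$.

**(F2)** We have $p\lambda_p^{(n)}(\kappa,\rho)=n\lambda_n^{(p)}(\rho,\kappa)$, $\ \lambda_1^{(1)}(\kappa,\rho)=\mu(\kappa+\rho)$, and $\lambda_p^{(n)}(\kappa,\rho)\le n\mu(\rho/p)$.

**(F3)** There is a critical constant $\kappa_p=\kappa_p^{(n)}(\rho)$ such that $\lambda_p(\kappa,\rho)>0$ exactly when $\kappa<\kappa_p$. It is infinite for $d\le2$. For $d\ge3$ it is at most $nG_0$, and it is positive exactly when $\rho<pG_0$.

### 1.3 Literature

Gärtner and Heydenreich [11] treated a single catalyst, and Castell, Gün and Maillard [8] treated general $n$. As recorded in [8], the eigenfunction results of [11] and of Schnitzler and Wolff [14] give full intermittency for $n\le2$ when $\kappa+\rho<nG_0$, and for $n\ge3$ when $4d(n\rho+\kappa)<1$. The inequality $\kappa_{p-1}<\kappa_p$ is proved in [8] for $0<\rho<pG_0$, under the condition

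$$\alpha_d:=\frac{G_0}{2d\|G\|^2}>\frac{p-1}p .$$

This condition fails for $d=3,4$, and in any fixed dimension it covers only finitely many $p$. Two conjectures are made in [8]: full intermittency holds for all $\kappa<\kappa_2$, and for large $d$ all the $\kappa_p$ are distinct. We know of no later progress on either.

For $n=1$ the model is the random walk pinning model. Birkner and Sun [4, 5] and Berger and Toninelli [3] showed that its quenched and annealed critical points differ in $d\ge3$, using moments of order less than one.

For a white noise potential, Carmona and Molchanov [7] claimed without proof that the moment thresholds are distinct. Greven and den Hollander [12, Section 1.2, Problem (A)] conjectured this for all symmetric transient walks, and separated finitely many thresholds for sufficiently transient walks. For discrete-time directed polymers in weak disorder, Junk and Lacoin [13] proved the related fact that the critical orders for boundedness and for exponential growth of moments coincide.

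### 1.4 Main results

The first theorem provides the exponents of real order and a convexity property in which the order and the coupling vary together.

**Theorem 1 (Existence and convexity).** *Let $d,n\ge1$ and $\kappa,\rho>0$.*

*(i) The limit $\lambda_p$ exists for all real $p\ge1$ and all $\gamma\ge0$.*

*(ii) The map $(p,a)\mapsto p\lambda_p(\kappa,\rho,a/p)$ is convex on $[1,\infty)\times[0,\infty)$.*

For $\kappa=0$, the moment $\mathbb E\,u(0,t)^p$ is the $n$-th power of a first moment with one catalyst and coupling $p\gamma$. Hence $\lambda_p(0,\rho)=n\mu(\rho/p)$ for all real $p\ge1$.

**Theorem 2 (Intermittency).** *Let $d,n\ge1$, $\kappa\ge0$ and $\rho>0$. For real $p>q\ge1$, we have $\lambda_p(\kappa,\rho)>\lambda_q(\kappa,\rho)$ if and only if $\lambda_p(\kappa,\rho)>0$.*

As a function of $\gamma$, the exponent $\lambda_p$ is non-decreasing and $n$-Lipschitz. It vanishes at $0$ and is positive for large $\gamma$. We can therefore define the critical coupling

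$$\gamma_p=\gamma_p^{(n)}(\kappa,\rho)=\max\{\gamma\ge0:\lambda_p^{(n)}(\kappa,\rho,\gamma)=0\}.$$

**Theorem 3 (Critical couplings).** *Let $d\ge3$, $n\ge1$ and $\kappa,\rho>0$. Then $p\mapsto\gamma_p$ is strictly decreasing on $[1,\infty)$.*

These results determine the phase diagram and prove both conjectures of [8].

**Corollary 4 (Phase diagram).** *Let $n\ge1$, $\rho>0$, $\gamma=1$, and let $p\ge2$ be an integer.*

*(i) The system is $p$-intermittent if and only if $\kappa<\kappa_p$. In particular, it is fully intermittent if and only if $\kappa<\kappa_2$, which always holds for $d\le2$.*

*(ii) For every $d\ge3$, we have $\kappa_{p-1}<\kappa_p$ if and only if $\rho<pG_0$.*

The assumption $\rho>0$ is necessary, since $u$ is deterministic when $\rho=0$. The next theorem gives the rate at which $\kappa_p$ approaches $nG_0$.

**Theorem 5 (Asymptotics of the critical $\kappa$'s).** *Let $d\ge3$, $n\ge1$ and $\rho>0$.*

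*(i) For all $p\in\mathbb N$, $\ p\,\mu(\kappa_p/n)\le2d\rho$.*

*(ii) As $p\to\infty$,*
$$nG_0-\kappa_p\sim\begin{cases}\dfrac n{4\pi}\sqrt{\dfrac{6\rho}{G_0\,p}},&d=3,\\[3mm]\dfrac{n\rho}{2\pi^2G_0}\,\dfrac{\log p}p,&d=4,\\[3mm]\dfrac{n\rho}{\alpha_d\,p},&d\ge5.\end{cases}$$

The bounds of [8] leave the order of this difference open for $d=3,4$. For $d\ge5$ they place it between $n\rho/p$ and $n\rho/(\alpha_dp)$.

We turn to white noise. Let $X^1,X^2,\dots$ be independent copies of a symmetric, irreducible, transient continuous-time random walk on $\mathbb Z^d$, started at $0$. Put

$$L_{ij}=\int_0^t\delta_0(X^i_s-X^j_s)\,ds,\qquad M_p(b)=\mathrm E\exp\Big(b\sum_{i<j\le p}L_{ij}\Big).$$

This is the $p$-th moment at time $t$ of the Itô solution with noise intensity $b$. By [12, Theorem 1.6], there are thresholds $b_2\ge b_3\ge\dots>0$, tending to $0$, such that $\lim_t t^{-1}\log M_p(b)$ is zero for $b\le b_p$ and positive for $b>b_p$.

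**Theorem 6 (White noise).**

*(i) For all $p\ge3$, $\ (p+2)(b_p-b_{p+1})\ge(p-2)(b_{p-1}-b_p)$. Hence there is $p_0\ge2$ with $b_2=\dots=b_{p_0}>b_{p_0+1}>b_{p_0+2}>\cdots$.*

*(ii) For simple random walk in $d\ge3$, $\ b_2>b_3>b_4>\cdots$.*

*(iii) For every $p\ge3$ there is a symmetric, irreducible, transient walk on $\mathbb Z$ with $b_2=\dots=b_p$.*

### 1.5 Discussion

Convexity of $p\lambda_p$ at fixed coupling is classical, and is used in [7, 11] to pass intermittency from one moment to the next. Letting the coupling vary with $p$ does the same for the critical points. It then suffices to compare each moment with the first one.

Several ingredients of the proofs come from earlier work.

- The change of jump rate in Section 3 is used by Birkner and Sun [4] for moments of order less than one. A bound on such a moment above the annealed critical point would, by convexity, give another route to the case $n=1$ of Theorem 3.
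- For $n=1$, $p=2$ and $d=3$, the inequality $\gamma_p<\gamma_1$ is a weak form of the lattice Efimov effect; see [1, 2]. Our proof reaches all real $p>1$ through Bonami's inequality [6].
- Section 6 uses IMS localization [9], applied to occupation numbers.
- The weighted Cauchy–Schwarz argument in Section 7 is modelled on the treatment of planar point interactions in [10].

We do not treat moments of order $p<1$.

## 2 Proof of Theorem 1

**Proof of (i).** Define

$$Z_t(x,x')=\mathrm E_x\Big[e^{\gamma\int_0^t\xi(X_s,s)\,ds};\,X_t=x'\Big],\qquad v(t)=\sum_xZ_t(0,x).$$

Reversing $X$ gives $u(0,t)=\sum_xZ_t(x,0)$. For $w=(x,y)$ and $w'=(x',y')$, put

$$a_t(w,w')=\mathbb E_y\big[Z_t(x,x')^p;\,Y_t=y'\big]>0.$$

This kernel is symmetric by time reversal. The Markov property gives $a_{t+s}(w,w'')\ge a_t(w,w')\,a_s(w',w'')$. Also $e^{-2d(p\kappa+n\rho)t}\le a_t(w,w)\le e^{\gamma npt}$. By Fekete's lemma,

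$$\Phi=\lim_{t\to\infty}t^{-1}\log a_t(w,w)=\sup_{t>0}t^{-1}\log a_t(w,w)$$

exists and is finite. It does not depend on $w$, because $a_{t+2}(w,w)\ge a_1(w,w')^2a_t(w',w')$. Therefore

$$a_t(w,w')\le a_{2t}(w,w)^{1/2}\le e^{t\Phi}\qquad\text{for all }w,w'.$$

We have $\xi\le n$, and a walk travels farther than $t^2$ by time $t$ with superexponentially small probability. So restricting to $|x|\le t^2$ and $|Y_t|\le t^2$ changes $\mathbb E\,u(0,t)^p$ and $\mathbb E\,v(t)^p$ by a superexponentially small amount. Both moments therefore lie between $a_t(0,0)$ and $t^Ce^{t\Phi}$ for large $t$. This proves (i), and also

$$\lambda_p=\lim_{t\to\infty}t^{-1}\log\|v(t)\|_{L^p}.\tag{2.1}$$

**Proof of (ii).** Let $(p,a)=(1-\theta)(p',a')+\theta(p'',a'')$, and write $u_\gamma$ for $u(0,t)$ at coupling $\gamma$. Hölder's inequality for $\mathrm E_0$, with weights $(1-\theta)p'/p$ and $\theta p''/p$, gives

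$$u_{a/p}^{\,p}\le\big(u_{a'/p'}^{\,p'}\big)^{1-\theta}\big(u_{a''/p''}^{\,p''}\big)^{\theta}.$$

Apply Hölder's inequality for $\mathbb E$, take logarithms, divide by $t$, and let $t\to\infty$. ∎

We record two consequences. Let $1<q<p$ and write $q=(1-\theta)+\theta p$. Convexity along the line $a=\gamma p$ gives

$$\theta p\,(\lambda_p-\lambda_q)\ge(1-\theta)(\lambda_q-\lambda_1).\tag{2.2}$$

The function in (ii) is non-negative and convex, so its zero set $\{a\le p\gamma_p\}$ is convex. Thus $p\mapsto p\gamma_p$ is concave, and

$$\theta p\,(\gamma_q-\gamma_p)\ge(1-\theta)(\gamma_1-\gamma_q).\tag{2.3}$$

## 3 Proof of Theorem 2

The case $\kappa=0$ follows from $\lambda_p=n\mu(\rho/p)$. Assume $\kappa>0$.

**Step 1: If $\lambda_1>0$, then $\lambda_p>\lambda_1$ for every $p>1$.** By (F1) and (F2), $\lambda_1(\kappa,\cdot)$ is convex and tends to $0$ at infinity. As it is positive at $\rho$, there is $c>0$ with

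$$\lambda_1(\kappa,s\rho)\ge\lambda_1(\kappa,\rho)+c(1-s),\qquad0<s<1.$$

Let $N_t$ count the jumps of $Y$ up to time $t$. The law of the catalysts with parameter $s\rho$ has density $R_t=s^{N_t}e^{2dn\rho(1-s)t}$ with respect to $\mathbb P$. With $p'=p/(p-1)$,

$$t^{-1}\log\|R_t\|_{L^{p'}}=\frac{2dn\rho}{p'}\big(s^{p'}-1+p'(1-s)\big)=O\big((1-s)^2\big)\qquad(s\uparrow1).$$

Since $\mathbb E[u(0,t)R_t]\le\|u(0,t)\|_{L^p}\|R_t\|_{L^{p'}}$, we obtain

$$\lambda_p(\kappa,\rho)\ge\lambda_1(\kappa,\rho)+c(1-s)-O\big((1-s)^2\big).$$

Taking $s$ close to $1$ proves the claim.

**Step 2: General $q$.** Since $u\ge1$, all exponents are non-negative, so $\lambda_p>\lambda_q$ implies $\lambda_p>0$. Conversely, let $\lambda_p>0$. We may assume $\lambda_q>0$, and by Step 1 we may assume $q>1$. Then $\lambda_q>\lambda_1$, either because $\lambda_1=0$ or by Step 1. Now (2.2) gives $\lambda_p>\lambda_q$. ∎

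## 4 Proof of Theorem 3

By (2.3), it suffices to prove that

$$\gamma_p^{(n)}<\gamma_1^{(n)}\qquad\text{for all }p>1.\tag{4.1}$$

By monotonicity in $p$, we may assume $1<p<2$. We use two standard lemmas, proved in the appendix.

**Lemma 7.** *Let $A$ be a bounded self-adjoint operator on $\ell^2$ of a countable set, with all entries positive. Then $\limsup_NA^N(w,w)^{1/N}=\|A\|$ for every $w$.*

**Lemma 8.** *Let $\mathcal K$ generate a symmetric nearest-neighbour walk on $\mathbb Z^m$ with bounded rates. If $h>0$ and $\mathcal Kh\le0$, then $-\mathcal K\ge(-\mathcal Kh)/h$ as quadratic forms on $\ell^2$.*

Let $V\ge0$ be finitely supported on $\mathbb Z^d$. Lemma 8 with $h=G*V$ gives

$$V\le\Big(\max_{a\in\operatorname{supp}V}(G*V)(a)\Big)(-\Delta).\tag{4.2}$$

In particular, $\delta_a\le G_0(-\Delta)$.

Let $\omega(k)=2\sum_i(1-\cos k_i)$, and let $dk$ be normalized Haar measure on the torus. Put

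$$r(\epsilon)=G_0-(\epsilon-\Delta)^{-1}(0,0)=\int\frac{\epsilon\,dk}{\omega(k)(\epsilon+\omega(k))}.$$

Since $\omega(k)=|k|^2+O(|k|^4)$, polar coordinates give, as $\epsilon\downarrow0$,

$$r(\epsilon)\sim\frac{\sqrt\epsilon}{4\pi}\ \ (d=3),\qquad r(\epsilon)\sim\frac{\epsilon\log(1/\epsilon)}{16\pi^2}\ \ (d=4),\qquad r(\epsilon)\sim\epsilon\|G\|^2\ \ (d\ge5).\tag{4.3}$$

Write $\nu=\kappa+\rho$. By (F2), $\gamma_1^{(1)}=\nu/G_0$.

### 4.1 One catalyst

Take $n=1$ and $\gamma=\nu/G_0$. We must show that $\lambda_p>0$. Note that $H=\nu\Delta+\gamma\delta_0\le0$ by (4.2).

**Step 1: Reduction to an operator on two replicas.** Let $D=X-Y$, and let $E_z$ be the joint expectation with $X_0=z$ and $Y_0=0$. Put $L=\int_0^1\delta_0(D_s)\,ds$ and $\zeta=\operatorname{sgn}(Y_1\cdot e_1)$, where $\operatorname{sgn}0=0$. Define

$$T(z,z')=E_z[e^{\gamma L};D_1=z'],\qquad S(z,z')=E_z[e^{\gamma L}\zeta;D_1=z'].$$

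Then $T=e^H$, and $|S|\le T$ entrywise. Time reversal changes the sign of the increment of $Y$, so $S^*=-S$. Call a function on $\mathbb Z^d$ *even* or *odd* according to its parity under reflection of the first coordinate. Then $T$ preserves parity and $S$ reverses it.

With $\eta=p-1\in(0,1)$, the operator

$$\mathcal T=T\otimes T+\eta\,S\otimes S$$

is self-adjoint and has positive entries. We claim that

$$\log\|\mathcal T\|\le2\lambda_p.\tag{4.4}$$

Let $\sigma_j$ be the sign of $(Y_j-Y_{j-1})\cdot e_1$, replaced by an independent fair sign when that increment vanishes. The $\sigma_j$ are i.i.d. and uniform on $\{\pm1\}$. Set

$$F=\mathbb E[Z_N(0,Y_N)\mid\sigma_1,\dots,\sigma_N].$$

By the Markov property, its Walsh coefficients are

$$\hat F(A)=\mathbb E\Big[Z_N(0,Y_N)\prod_{j\in A}\sigma_j\Big]=(U_1\cdots U_N)(0,0),\qquad A\subset\{1,\dots,N\},$$

where $U_j=S$ for $j\in A$ and $U_j=T$ otherwise. Bonami's inequality [6] states that, for $1<p<2$ and any real function $F$ of $N$ independent uniform signs,

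$$\sum_A(p-1)^{|A|}\hat F(A)^2\le\|F\|_{L^p}^2.$$

The left side equals $\mathcal T^N(0,0)$, and the right side is at most $\|v(N)\|_{L^p}^2$. Lemma 7 and (2.1) now give (4.4).

Suppose, for a contradiction, that $\lambda_p=0$. Then $\mathcal A=1-\mathcal T$ is non-negative.

**Step 2: An upper bound forced by $\mathcal A\ge0$.** Let $\phi=(\epsilon-\Delta)^{-1}\delta_0$. This function is even, and $0\le\phi\le G_0$. With $r=r(\epsilon)$, we have $\phi(0)=G_0-r$ and

$$\|\phi\|^2=\int\frac{dk}{(\epsilon+\omega)^2}\le\frac r\epsilon,\qquad\langle\phi,-H\phi\rangle\le\nu\phi(0)-\gamma\phi(0)^2\le\nu r.$$

Put $f=\phi\otimes\phi$. Since $\langle\phi,S\phi\rangle=0$ and $0\le1-T\le-H$,

$$\langle f,\mathcal Af\rangle=\|\phi\|^4-\langle\phi,T\phi\rangle^2\le2\|\phi\|^2\langle\phi,-H\phi\rangle\le2\nu r^2/\epsilon.$$

The function $\psi=S\phi$ is odd. Let $\Delta'$ be the Laplacian on $\mathbb Z^{2d}$, and set

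$$g=(\epsilon-\Delta')^{-1}(\psi\otimes\psi),\qquad J_\epsilon=\langle g,\psi\otimes\psi\rangle=\iint\frac{|\hat\psi(k)|^2|\hat\psi(l)|^2}{\epsilon+\omega(k)+\omega(l)}\,dk\,dl.$$

The function $g$ is odd in each of its two variables. By parity,

$$\langle g,\mathcal Af\rangle=-\eta J_\epsilon,\qquad\langle g,(S\otimes S)g\rangle=0.$$

Odd functions vanish at $0$, so $H$ acts on them as $\nu\Delta$. Hence

$$\langle g,\mathcal Ag\rangle=\langle g,(1-e^{\nu\Delta'})g\rangle\le\nu\langle g,-\Delta'g\rangle\le\nu J_\epsilon.$$

The Cauchy–Schwarz inequality for the form $\mathcal A$ yields

$$J_\epsilon\le\frac{2\nu^2}{\eta^2}\,\frac{r(\epsilon)^2}\epsilon.\tag{4.5}$$

By (4.3), as $\epsilon\downarrow0$ the right side stays bounded for $d=3$ and tends to $0$ for $d\ge4$.

**Step 3: A lower bound on $J_\epsilon$.** Let $S_0$ be defined like $S$, with $\gamma=0$. Since $L\le1$ and $\sum_zE_zL=1$,

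$$\|(S-S_0)\phi\|_{\ell^1}\le G_0\sum_zE_z[e^{\gamma L}-1]\le G_0\gamma e^\gamma.$$

The operator $S_0$ is a convolution with smooth symbol $E_0[\zeta e^{-ik\cdot D_1}]$. This symbol equals $ic_0k_1+O(|k|^2)$, where $c_0=\mathbb E|Y_1\cdot e_1|>0$. Thus, with $C$ independent of $\epsilon$,

$$|\hat\psi(k)|\ge\frac{c_0|k_1|}{\epsilon+\omega(k)}-C.$$

For small $c>0$ it follows that $\liminf_{\epsilon\downarrow0}|\hat\psi(k)|\ge c/|k|$ on the cone $\mathcal C=\{0<|k|\le c,\ |k_1|\ge|k|/2\}$. By Fatou's lemma,

$$\liminf_{\epsilon\downarrow0}J_\epsilon\ge c^4\int_{\mathcal C}\int_{\mathcal C}\frac{dk\,dl}{|k|^2|l|^2(|k|^2+|l|^2)}.$$

This integral is positive in every dimension. For $d=3$ it is infinite, since the integrand is homogeneous of degree $-6$ on $\mathbb R^6$. In both cases we contradict (4.5). This proves (4.1) for $n=1$.

### 4.2 Several catalysts

Let $n\ge2$ and $\gamma=\gamma_1^{(n)}(\kappa,\rho)$. Again we must show that $\lambda_p>0$. The symmetry in (F2) and the case of one catalyst give

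$$\gamma=\gamma_n^{(1)}(\rho,\kappa)<\nu/G_0.$$

Fix $\gamma'\in(\gamma,\nu/G_0)$, and write $\mathcal K=\kappa\Delta_x+\rho\Delta_y$ on $\mathbb Z^d\times\mathbb Z^{dn}$.

**Step 1: An operator inequality.** Let

$$B=\{y:|y_i-y_j|\le R\text{ for some }i\ne j\},\qquad h(x,y)=\sum_jG(x-y_j).$$

Then $-\mathcal Kh=\nu I_1$. If $y\notin B$ and $I_1(x,y)\neq0$, then

$$h(x,y)\le G_0+(n-1)\max_{|z|>R}G(z).$$

Fix $R$ so large that the right side is at most $\nu/\gamma'$. Lemma 8 gives

$$-\mathcal K\ge\gamma'I_1\mathbf 1_{B^c}\ge\gamma'(I_1-n\mathbf 1_B).$$

Hence, for every $\epsilon>0$,

$$\mathcal K+\gamma I_1+\epsilon\mathbf 1_B\ge\Big(1+\frac\epsilon{n\gamma'}\Big)(\mathcal K+\gamma''I_1),\qquad\gamma''=\frac{\gamma+\epsilon/n}{1+\epsilon/(n\gamma')}>\gamma.$$

By (F1) and the choice of $\gamma$, it follows that

$$\sup\mathrm{Sp}(\mathcal K+\gamma I_1+\epsilon\mathbf 1_B)>0.\tag{4.6}$$

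**Step 2: A change of measure.** Each difference $Y^i-Y^j$ is transient, so $\sup_y\mathbb E_y\int_0^\infty\mathbf 1_B(Y_s)\,ds$ is finite. Let $p'=p/(p-1)$, and choose $\epsilon$ so that $p'\epsilon$ times this supremum is at most $1/2$. Expanding the exponential and using the Markov property (Khasminskii's lemma), we get

$$\mathbb E\exp\Big(p'\epsilon\int_0^\infty\mathbf 1_B(Y_s)\,ds\Big)\le2.$$

The Feynman–Kac formula and Hölder's inequality then give

$$e^{N(\mathcal K+\gamma I_1+\epsilon\mathbf 1_B)}(0,0)\le\mathbb E\Big[v(N)\,e^{\epsilon\int_0^N\mathbf 1_B(Y_s)\,ds}\Big]\le2\|v(N)\|_{L^p}.$$

Lemma 7, (2.1) and (4.6) imply $\lambda_p>0$. ∎

## 5 Proof of Corollary 4

**Proof of (i).** Combine Theorem 2 with (F3).

**Proof of (ii).** If $\rho\ge pG_0$, both constants vanish. Let $\rho<pG_0$, so that $\kappa_p>0$. We may then assume that $\kappa:=\kappa_{p-1}$ is positive. We have $\lambda_{p-1}(\kappa,\rho,1)=0$. For $\gamma>1$, scaling and monotonicity in $\rho$ give

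$$\lambda_{p-1}(\kappa,\rho,\gamma)=\gamma\lambda_{p-1}(\kappa/\gamma,\rho/\gamma)\ge\gamma\lambda_{p-1}(\kappa/\gamma,\rho)>0.$$

Thus $\gamma_{p-1}(\kappa,\rho)=1$. Theorem 3 gives $\gamma_p(\kappa,\rho)<1$. So $\lambda_p(\kappa,\rho)>0$, that is, $\kappa<\kappa_p$. ∎

## 6 Proof of Theorem 5

Here $\gamma=1$, and we put $\beta=2dn\rho$.

**Proof of (i).** In (F1), take the test function $\delta_0(y)\prod_j\phi(x_j)$ with $\|\phi\|=1$, and optimize over $\phi$. This gives $p\lambda_p\ge pn\mu(\kappa/n)-\beta$. The left side vanishes at $\kappa=\kappa_p$.

**Proof of (ii).** For $\theta\in(0,1]$ and large $p$, define $\bar\kappa$ and $\delta=\delta(\theta,p)$ by

$$pn\,\mu(\bar\kappa/n)=\theta\beta,\qquad\delta=nG_0-\bar\kappa.$$

For $0<\kappa<G_0$, the eigenvalue equation $(\mu(\kappa)-\kappa\Delta)^{-1}(0,0)=1$ reads $G_0-\kappa=r(\mu(\kappa)/\kappa)$. By (4.3),

$$\delta(\theta,p)\sim n\,r\Big(\frac{2d\rho\theta}{G_0p}\Big)\qquad(p\to\infty).\tag{6.1}$$

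Part (i) says that $nG_0-\kappa_p\le\delta(1,p)$. We show that, for fixed $\theta<1$ and all large $p$,

$$\lambda_p(\kappa,\rho)=0\quad\text{at }\ \kappa=\bar\kappa(1+C_0\ell^{-2}),\quad\text{where }\ell=\delta^{-2/3}\tag{6.2}$$

and $C_0$ depends only on $d$. This gives $nG_0-\kappa_p\ge(1-o(1))\,\delta(\theta,p)$. Letting $\theta\uparrow1$ and using (4.3) and (6.1) then proves (ii).

**Step 1: Reduction to one edge.** For $\varphi\in\ell^2(\mathbb Z^{dp})$, let

$$Q_y(\varphi)=\langle\varphi,(\kappa\Delta_x+I_p(\cdot,y))\varphi\rangle.$$

Each $y\in\mathbb Z^{dn}$ has $2dn$ neighbours. So the quadratic form in (F1) equals

$$\frac1{2dn}\sum_{\{y,y'\}:\,y\sim y'}\Big[Q_y(f_y)+Q_{y'}(f_{y'})-\beta\|f_y-f_{y'}\|^2\Big],\qquad f_y=f(\cdot,y).$$

It suffices to prove, for all $y\sim y'$ and all $\varphi,\varphi'$, that

$$Q_y(\varphi)+Q_{y'}(\varphi')\le\beta\|\varphi-\varphi'\|^2.\tag{6.3}$$

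We have $\max_{z\ne0}G(z)=G(e_1)=G_0-1/(2d)$. If the coordinates of $y$ are not all equal, (4.2) therefore gives $Q_y\le0$ once $\delta\le1/(2d)$. So we may assume that $y=(a,\dots,a)$, and that $y'$ is obtained by moving one catalyst to a neighbour $a'$ of $a$.

**Step 2: Operator bounds.** Let $N(x)$ and $N'(x)$ count the indices $j$ with $x_j=a$ and $x_j=a'$, respectively. Put $M=N+N'$, $D=N-N'$ and

$$H_s=\bar\kappa\Delta_x+(n-s)N+sN',\qquad0\le s\le n.$$

The potentials in $H_0$ and $H_1$ are $I_p(\cdot,y)$ and $I_p(\cdot,y')$. Also $H_s=H_{s'}+(s'-s)D$. Since $H_s$ is a convex combination of $H_0$ and $H_n$,

$$H_s\le pn\,\mu(\bar\kappa/n)=\theta\beta.\tag{6.4}$$

Let $s_*=\min(s,n-s)$. Applying (4.2) in each coordinate gives

$$(n-s)N+sN'\le\Big(nG_0-\frac{s_*}{2d}\Big)(-\Delta_x),\qquad M\le2G_0(-\Delta_x).$$

With $c=1/(8dG_0)$ and $\tau=4d\delta$, we obtain

$$H_s\le-c\,s_*M\qquad\text{whenever }s_*\ge\tau.\tag{6.5}$$

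**Step 3: Localization.** Fix Lipschitz functions $A_1,A_2:\mathbb R\to[0,\pi/2]$. Let $A_1$ equal $0$ on $(-\infty,1]$ and $\pi/2$ on $[2,\infty)$. Let $A_2$ equal $0$ on $(-\infty,-c/2]$ and $\pi/2$ on $[c/2,\infty)$. Define

$$\chi_0=\cos A_1(M/\ell),\quad\chi_1=\sin A_1(M/\ell)\cos A_2(D/M),\quad\chi_2=\sin A_1(M/\ell)\sin A_2(D/M),$$

with $\chi_1=\chi_2=0$ when $M=0$. Then $\sum_i\chi_i^2=1$, and each $\chi_i$ is $C/\ell$-Lipschitz in $(N,N')$. Expanding squares gives

$$\sum_i\|\nabla(\chi_i\varphi)\|^2=\|\nabla\varphi\|^2+\sum_{\{x,x'\}:\,x\sim x'}\varphi(x)\varphi(x')\sum_i\big(\chi_i(x)-\chi_i(x')\big)^2.$$

Let $\Lambda$ be the set of sites within distance one of $\{a,a'\}$. An edge contributes to the last sum only if the particle that moves is in $\Lambda$ before and after its jump. By (4.2), that sum is at most

$$C\ell^{-2}\sum_x\sum_j\mathbf 1_\Lambda(x_j)\varphi(x)^2\le C_0\ell^{-2}\|\nabla\varphi\|^2.$$

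This defines $C_0$. With $\kappa$ as in (6.2),

$$Q_y(\varphi)\le\sum_i\langle\chi_i\varphi,H_0\chi_i\varphi\rangle,\qquad Q_{y'}(\varphi')\le\sum_i\langle\chi_i\varphi',H_1\chi_i\varphi'\rangle.$$

Moreover $\|\varphi-\varphi'\|^2=\sum_i\|\chi_i\varphi-\chi_i\varphi'\|^2$. Thus (6.3) follows once we prove

$$\langle\varphi,H_0\varphi\rangle+\langle\varphi',H_1\varphi'\rangle\le\beta\|\varphi-\varphi'\|^2\tag{6.6}$$

for $\varphi,\varphi'$ supported in the support of the same $\chi_i$.

**Step 4: The three regions.** On the support of $\chi_0$ we have $M\le2\ell$, so $D^2\le2\ell M$. By (6.5),

$$H_0=H_\tau+\tau D\le\tau D-c\tau M,\qquad H_1=H_{1-\tau}-\tau D\le-\tau D-c\tau M.$$

Pointwise,

$$\tau D(\varphi^2-\varphi'^2)\le\beta(\varphi-\varphi')^2+\frac{\tau^2\ell}\beta M(\varphi^2+\varphi'^2).$$

Since $\tau\ell=4d\delta^{1/3}\to0$, the last term is at most $c\tau M(\varphi^2+\varphi'^2)$ for large $p$. This gives (6.6).

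On the support of $\chi_1$ we have $M\ge\ell$ and $D\le cM/2$. As $H_0=H_{1/2}+D/2$, the bound (6.5) gives $\langle\varphi,H_0\varphi\rangle\le-(c\ell/4)\|\varphi\|^2$. By (6.4),

$$\langle\varphi',H_1\varphi'\rangle\le\theta\beta\|\varphi'\|^2\le\beta\|\varphi-\varphi'\|^2+\frac{\theta\beta}{1-\theta}\|\varphi\|^2.$$

Since $\ell\to\infty$, (6.6) again holds for large $p$.

On the support of $\chi_2$ we have $M\ge\ell$ and $D\ge-cM/2$. The previous argument applies with $\varphi$ and $\varphi'$ exchanged, using $H_1=H_{1/2}-D/2$. This proves (6.2). ∎

## 7 Proof of Theorem 6

**Proof of (i).** For $k\le p$, let $\Sigma_k$ be the sum of the $L_{ij}$, $i<j\le p$, over pairs not containing $k$. Let $\Sigma_k'$ be the sum over pairs containing $k$. Put $b=b_{p+1}$, $b'=b_{p-1}$, $a=(b+b')/2$ and $\bar b=\frac{p-2}pa+\frac2pb$. Then

$$\bar b\sum_{i<j\le p}L_{ij}=\frac1p\sum_{k=1}^p(a\Sigma_k+b\Sigma_k').$$

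Let $\mathcal F=\sigma(X^1,\dots,X^{p-1})$. Hölder's inequality and exchangeability, followed by the Cauchy–Schwarz inequality, give

$$M_p(\bar b)\le\mathrm E\,e^{a\Sigma_p+b\Sigma_p'}\le\big(\mathrm E\,e^{b'\Sigma_p}\big)^{1/2}\Big(\mathrm E\big[e^{b\Sigma_p}\,\mathrm E(e^{b\Sigma_p'}\mid\mathcal F)^2\big]\Big)^{1/2}.$$

The first expectation on the right is $M_{p-1}(b')$. The second is $M_{p+1}(b)$ with the term $L_{p,p+1}\ge0$ omitted. Both grow subexponentially, so

$$b_p\ge\bar b=\frac{p-2}{2p}\,b_{p-1}+\frac{p+2}{2p}\,b_{p+1}.$$

This is the stated inequality. It shows that one strict decrease forces all later ones, and a strict decrease must occur because $b_p\to0$.

**Proof of (ii).** For simple random walk in $d\ge3$, the inequality $b_2>b_3$ is in [12, Corollary 1.7(b)]. Apply (i).

**Proof of (iii).** Let $\alpha=1-1/(30p^2)$. Take the walk on $\mathbb Z$ with generator $-(-\Delta)^{\alpha/2}$, which is a subordinated simple random walk. It is symmetric and irreducible, with symbol

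$$\varepsilon(q)=|2\sin(q/2)|^\alpha,\qquad\tfrac2\pi|q|^\alpha\le\varepsilon(q)\le|q|^\alpha\quad(|q|\le\pi).$$

Since $\Gamma=\int_{-\pi}^\pi\frac{dq}{2\pi\varepsilon(q)}$ is finite, the walk is transient, and $b_2=2/\Gamma$.

Let $\sharp(x)$ be the number of pairs $i<j$ with $x_i=x_j$. By [12, Theorem 1.6(c)], $1/b_p$ is the norm of $\sqrt\sharp\,\mathsf G\sqrt\sharp$, where $\mathsf G$ is the Green operator of the $p$ continuous-time walks modulo common translations. Equivalently, $1/b_p$ is the best constant $C$ in

$$\langle f,\sharp f\rangle\le C\int e(k)|\hat f(k)|^2\,dk,\qquad e(k)=\sum_{i=1}^p\varepsilon(k_i).\tag{7.1}$$

Here $f$ is square summable on $\mathbb Z^p$ modulo common translations, and the integral is over the subtorus $\sum_ik_i=0$. We prove (7.1) with $C=\Gamma/2$.

Represent each $k_i$ in $[-\pi,\pi]$. Define, almost everywhere,

$$K_{ij}=\max_{l\ne i,j}|k_l|,\qquad\theta_{ij}=K_{ij}^{-1/2}\Big/\sum_{i'<j'}K_{i'j'}^{-1/2}.$$

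Fix $k_3,\dots,k_p$, and write $K=K_{12}$, $k_1=q$ and $k_2=P-q$, where $P=-\sum_{l\ge3}k_l$. We claim that

$$\int_{-\pi}^\pi\frac{dq}{2\pi\,\theta_{12}\,e}\le\frac\Gamma2.\tag{7.2}$$

Expand $1/\theta_{12}=1+\sum_{\{i,j\}\ne\{1,2\}}(K/K_{ij})^{1/2}$, and note that $e\ge\varepsilon(q)+\varepsilon(P-q)+\varepsilon(K)$. By convexity of $s\mapsto1/s$, the term $1$ contributes at most

$$\int_{-\pi}^\pi\frac{dq}{2\pi(2\varepsilon(q)+\varepsilon(K))}\le\frac\Gamma2-\int_{-K}^K\frac{dq}{12\pi\,\varepsilon(q)}\le\frac\Gamma2-\frac{K^{1-\alpha}}{6\pi(1-\alpha)}.$$

For any other pair, $K_{ij}\ge|k_1|$ or $K_{ij}\ge|k_2|$. Its contribution is therefore at most

$$\int_{-\pi}^\pi\frac{(K/|q|)^{1/2}\,dq}{2\pi(\varepsilon(q)+\varepsilon(K))}\le\frac{K^{1-\alpha}}2\int_0^\infty\frac{ds}{\sqrt s\,(1+s^\alpha)}\le3K^{1-\alpha},$$

because $\alpha\ge3/4$. Our choice of $\alpha$ gives $3\binom p2\le1/(6\pi(1-\alpha))$, so (7.2) follows.

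By Plancherel's formula, the Cauchy–Schwarz inequality in $q$, and (7.2),

$$\sum_{x:\,x_1=x_2}f(x)^2=\int\Big|\int_{-\pi}^\pi\hat f\,\frac{dq}{2\pi}\Big|^2dk_3\cdots dk_p\le\frac\Gamma2\int\theta_{12}\,e\,|\hat f|^2\,dk.$$

The same bound holds for every pair, and $\sum_{i<j}\theta_{ij}=1$. Summing over pairs gives (7.1) with $C=\Gamma/2$. Hence $b_p\ge b_2$, and so $b_2=\dots=b_p$. ∎

## Appendix: Proof of Lemmas 7 and 8

**Lemma 7.** The limit superior $\varrho$ is at most $\|A\|$. It does not depend on $w$, because $A^{N+2}(w,w)\ge A(w,w')^2A^N(w',w')$. Since $A^{2N}(w,w)$ is the $2N$-th moment of the spectral measure of $\delta_w$, that measure is carried by $[-\varrho,\varrho]$. The vectors $\delta_w$ span a dense subspace, so $\|A\|\le\varrho$. ∎

**Lemma 8.** On each edge $\{w,w'\}$,

$$(f(w)-f(w'))^2\ge(h(w)-h(w'))\Big(\frac{f(w)^2}{h(w)}-\frac{f(w')^2}{h(w')}\Big).$$

For finitely supported $f$, multiply by the jump rate and sum over edges. This gives $\langle f,-\mathcal Kf\rangle\ge\sum_w(-\mathcal Kh)(w)f(w)^2/h(w)$. Fatou's lemma extends the inequality to $\ell^2$. ∎
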